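\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\bt}{\mathbf t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
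\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Deformation quantization for split solvable Lie groups]{Deformation Quantization for Actions of\\ Split Solvable Symplectic Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group with a left-invariant symplectic form. A non-formal Drinfel'd twist is a family of kernels on $G\times G$ which deforms the product of all smooth vectors in every Fr\'echet algebra carrying a tempered action of $G$. Such twists were constructed by Rieffel for Abelian groups, and by Bieliavsky and Gayral for negatively curved K\"ahlerian groups. We solve the existence problem for all contractible real algebraic groups: a twist exists if and only if the symplectic orthogonal of $[\g,\g]$ lies in the nilradical. This holds for every nilpotent group and for every exact form. For $C^*$-algebras, our twist yields a continuous field of $C^*$-algebras and a strict deformation quantization. For the group $\mathrm{Sol}\times\R$, we show that the obstruction persists when only actions on $C^*$-algebras are considered. The construction rests on an equivariant Weyl calculus and on a Calder\'on-Vaillancourt estimate which is uniform in the deformation parameter.
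\end{abstract}

\maketitle

\section*{Introduction}

A Drinfel'd twist based on the enveloping algebra of a Lie group $G$ deforms at once all the algebras on which $G$ acts. By \cite{Dr}, every left-invariant symplectic form $\omega$ on $G$ is the semi-classical limit of a twist, but the deformed products are only formal power series. The corresponding analytic problem is to find kernels $K_\theta$ on $G\times G$ such that, for an action $\alpha$ of $G$ on a topological algebra $A$, the formula
\begin{equation}\label{UDF}
a\star_\theta b=\int_{G\times G}K_\theta(g,h)\,\alpha_g(a)\,\alpha_h(b)\,dg\,dh
\end{equation}
defines an associative product on the \emph{whole} space $A^\infty$ of smooth vectors, with classical limit directed by $\omega$. We call such a family a \emph{non-formal twist} (Definition \ref{twist}). When $A$ is a $C^*$-algebra, one also wants a $C^*$-norm for the new product.

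Rieffel solved this problem for $G=\R^{2n}$ in \cite{Ri}. Bieliavsky and Gayral \cite{BG} solved it for negatively curved K\"ahlerian groups, with kernels coming from the symplectic symmetric spaces of \cite{Bi02}; see \cite{Bi26} for a recent account. For other groups, one knows invariant products on particular function spaces \cite{BBM}, unitary dual $2$-cocycles, which live at the level of $L^2(G)$ \cite{BGNT1,BGNT2}, and convergence results on spaces of analytic vectors \cite{EHW}. To our knowledge, the problem on smooth vectors has remained open even for general nilpotent groups, and no symplectic Lie group was known for which it has no solution.

Here we consider simply connected split solvable groups. Such a group is \emph{almost algebraic} if $\g=\fa\ltimes\n$, where $\n$ is the nilradical and $\fa$ is Abelian and acts diagonalizably. This class contains all contractible identity components of real linear algebraic groups. Our main result is Theorem \ref{criterion}.

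\medskip
\noindent{\bf Existence Criterion for Non-formal Twists:}\\
{\it Let $G$ be almost algebraic, with a left-invariant symplectic form $\omega$. Then $(G,\omega)$ admits a non-formal twist if and only if $[\g,\g]^\perp\subset\n$.}
\medskip

The condition holds for every symplectic form on a nilpotent group. It also holds for every exact form, hence for the groups of \cite{BG} and for every Iwasawa group $AN$ with an open coadjoint orbit. If $G$ is unimodular, it holds only when $G$ is nilpotent.

\medskip
The paper is organized as follows.

In Section 1, we set up the tempered calculus which gives a meaning to \eqref{UDF}. In Section 2, we define symplectic forms \emph{of polynomial type}. On an almost algebraic group, the above condition implies this property. Its advantage is that it is inherited by symplectic reduction, and it is the only hypothesis of Sections 3 to 6.

Section 3 contains the main step. We realize a projective representation $\pi_\theta$ of $G$ on $L^2(\R^n)$, by the induction of the orbit method, and we quantize a function $f$ on $G$ by
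$$
f\mapsto\int_Gf(g)\,\pi_\theta(g)\,\Pi\,\pi_\theta(g)^{-1}\,dg\;,
$$
where $\Pi$ is the parity operator. The use of parity goes back to Grossmann \cite{Gr} for $\R^{2n}$, to Unterberger \cite{Un} for the affine group, and to \cite{BG} for K\"ahlerian groups. We prove that this map is an isomorphism of Schwartz spaces, smoothly up to $\theta=0$, without any symmetric space structure. The idea is to prove a stronger statement, in which the group elements on the two sides of $\Pi$ differ by a triangular map with positive diagonal. That statement is stable under symplectic reduction. Unlike Pedersen's calculus for nilpotent groups \cite{Pe}, the resulting calculus is always equivariant.

In Section 4 we extract the twist, and in Section 5 we obtain Theorem \ref{Frechet}.

\medskip
\noindent{\bf Universal Deformation Formula for Fr\'echet Algebras:}\\
{\it Let $\omega$ be of polynomial type and let $\CA$ be a Fr\'echet algebra with a tempered action of $G$. Then \eqref{UDF} is a continuous associative product on $\CA^\infty$ for every $\theta\in\R$. It is smooth in $\theta$, and its Taylor series at $0$ is given by a formal Drinfel'd twist quantizing $\omega$.}
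\medskip

Section 6 is devoted to Theorem \ref{Cstar}.

\medskip
\noindent{\bf Universal Deformation Formula for $C^*$-Algebras:}\\
{\it Let $\omega$ be of polynomial type and let $A$ be a $C^*$-algebra with a strongly continuous action of $G$. Then $(A^\infty,\star_\theta)$ carries a natural $C^*$-norm, and the completions form a continuous field over $\R$ with fiber $A$ at $0$.}
\medskip

In Section 7, we prove that our condition is necessary. We also show that the obstruction is not an effect of allowing non-isometric actions: the group $\mathrm{Sol}\times\R$ has no deformation formula even for its action on bounded functions.

We do not treat groups that are not split solvable, nor the $K$-theory of the deformed algebras. For split solvable groups that are not almost algebraic, we obtain a necessary condition and a sufficient one, but no criterion.

\section*{Notations and conventions}

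All Lie groups are connected, simply connected and split solvable, which means that each $\ad X$ has only real eigenvalues. Thus $\exp$ is a diffeomorphism, and the connected subgroups are the exponentials of the subalgebras. We write $dg$ for a left Haar measure, $L_gf(h)=f(g^{-1}h)$, and $\widetilde X$ for the left-invariant differential operator attached to $X\in\CU(\g)$. A linear form vanishing on $[\g,\g]$ is identified with a homomorphism $G\to\R$.

A {\bf flag} is a chain of ideals $0=\g_0\subset\dots\subset\g_m=\g$ with $\dim\g_i=i$, passing through the nilradical $\n=\g_d$. Put $G_i=\exp\g_i$, and let $\chi_i:G\to\R_+^*$ be the character by which $G$ acts on $\g_i/\g_{i-1}$:
\begin{equation}\label{conj}
g\,e^Yg^{-1}\in G_{i-1}\,e^{\chi_i(g)Y}\,,\qquad Y\in\g_i\;.
\end{equation}
The forms $\log\chi_i$ span $(\g/\n)^*$. We have $\chi_i=1$ on $G_i$, and $\chi_i=1$ on $G$ when $i>d$.

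A left-invariant symplectic form is a non-degenerate skew form $\omega$ on $\g$ with
\begin{equation}\label{cocycle}
\omega([X,V],W)+\omega(V,[X,W])=\omega(X,[V,W])\;.
\end{equation}
We then write $\dim G=2n$, and we define the Poisson bivector $r\in\Lambda^2\g$ by $r(\omega(X,\cdot),\omega(Y,\cdot))=\omega(X,Y)$. Let $\hat\g=\g\oplus\R c$ be the central extension with bracket $[X,Y]+\omega(X,Y)c$, and let $\hat G$ be its group. The form $\ell\in\hat\g^*$ is defined by $\ell(c)=1$ and $\ell|_\g=0$. A hat on a subalgebra or on a subgroup denotes its preimage in $\hat\g$ or $\hat G$.

Scalar products are linear in the second variable. A Fr\'echet algebra has a jointly continuous product. The letter $C$ denotes various constants.

\section{Tempered calculus}

In this section we fix the growth conditions on $G$ and the meaning of the integral \eqref{UDF}. They are coordinate-free versions of those of \cite{BG}.

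\subsection{Tempered maps}

A smooth function on $\R^k$ is {\bf tempered} if each of its derivatives has polynomial growth. It is a {\bf unit} if its reciprocal is tempered too. A real function $\lambda$ is {\bf logarithmic} if $e^\lambda$ is a unit or, equivalently, if $\sinh\lambda$ is tempered. Logarithmic functions are tempered and form a real vector space. We shall often use that a tempered function which vanishes on a coordinate hyperplane $\theta=0$ remains tempered after division by $\theta$.

\begin{dfn}
A smooth map $w:\R^k\to G$ is {\bf tempered} if the one-form $w^{-1}dw$ has tempered coefficients and if $\lambda\circ w$ is logarithmic for all $\lambda\in(\g/\n)^*$.
\end{dfn}

Given a basis with $e_i\in\g_i\setminus\g_{i-1}$, we use the global coordinates $g=e^{y_1e_1}\cdots e^{y_me_m}$.

\begin{lem}\label{tempered}
If $w$ is tempered, then so are the matrix entries of $\Ad\circ w$. Products and inverses of tempered maps are tempered. A map $w$ is tempered if and only if $y_i\circ w$ is tempered for $i\le d$ and logarithmic for $i>d$.
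\end{lem}

\begin{proof}
The matrix $M=\Ad\circ w$ is triangular, with the units $\chi_i\circ w$ on its diagonal. With $\eta=\ad(w^{-1}dw)$, we have $dM=M\eta$, hence
$$
d(M_{ik}/M_{kk})=M_{kk}^{-1}\sum_{i\le l<k}M_{il}\,\eta_{lk}\;.
$$
The first claim follows by induction on $k-i$. The second one follows from the first and from the formulas for the logarithmic derivatives of a product and of an inverse.

The map $e^{yX}$ is tempered if $y$ is logarithmic, or if $y$ is tempered and $X\in\n$. So the condition on the coordinates is sufficient. Conversely, the $y_i$ with $i>d$ belong to $(\g/\n)^*$. Removing the corresponding factors from $w$, we get a tempered map with values in $G_d$. If a tempered map $w$ takes values in $G_i$ with $i\le d$, then $d(y_i\circ w)$ is a coefficient of $w^{-1}dw$. Thus $y_i\circ w$ is tempered, and we can remove the last factor and continue.
\end{proof}

We identify $G$ with $\R^m$ by the chart $(y_1,\dots,y_d,\sinh y_{d+1},\dots,\sinh y_m)$. By the lemma, a map into $G$ is tempered exactly when it is tempered in this chart. In particular, the group operations and the changes of chart are tempered. We let $\la g\ra$ be one plus the Euclidean norm in the chart, so that for some $L$,
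$$
\la gh\ra\le C\la g\ra^L\la h\ra^L\,,\qquad\la g^{-1}\ra\le C\la g\ra^L\;.
$$
The matrix of $g^{-1}dg$ in the chart is tempered and triangular, with units on its diagonal. Hence the Haar density is a unit, and the Schwartz space $\CS(G)$ can be defined with either ordinary or left-invariant derivatives. A {\bf tempered diffeomorphism} is required to have a tempered inverse. Its Jacobian is then a unit, and it preserves $\CS$ and $\CS'$.

\subsection{Symbol spaces and twists}

Let $E$ be a Fr\'echet space. We denote by $\CO(G,E)$ the space of $F\in C^\infty(G,E)$ such that, for each continuous semi-norm $\mathsf p$, there is an $N$ with
$$
\mathsf p\big(\widetilde XF(g)\big)\le C_X\la g\ra^N\qquad\text{for all }X\in\CU(\g)\;.
$$
A sequence converges {\bf boundedly} if it converges in $C^\infty(G,E)$ and if $N$ and $C_X$ can be chosen uniformly. When $E$ is a Banach space, the case $N=0$ defines the Fr\'echet space $\CB(G,E)$. Its norms $\|F\|_j$ are the suprema of the left-invariant derivatives of order at most $j$. We omit $E$ when $E=\C$.

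Fix $0\le\phi\in C_c^\infty(G)$ with $\int\phi(g^{-1})\,dg=1$ and put $\phi_g=L_g\phi$, so that $\int\phi_g\,dg=1$. For an exhaustion of $G$ by compact sets $D_k$, put $\phi^{(k)}=\int_{D_k}\phi_g\,dg$. These test functions are bounded in $\CB(G)$, and $\phi^{(k)}F\to F$ boundedly for all $F\in\CO(G,E)$.

\begin{dfn}
A distribution $K\in\CS'(G)$ is {\bf rapidly decreasing} if, for each $M$, there is a continuous semi-norm $\mathsf q$ on $\CS(G)$ with $|K(L_gf)|\le\la g\ra^{-M}\mathsf q(f)$. A family $K_\theta$ is {\bf smooth} if it is weakly smooth and if each of its derivatives satisfies these estimates locally uniformly in $\theta$.
\end{dfn}

\begin{lem}\label{pairing}
Let $K$ be rapidly decreasing. The formula $K(F):=\int K(\phi_gF)\,dg$ extends $K$ to a map $\CO(G,E)\to E$ which is continuous for bounded convergence and commutes with continuous linear maps of $E$. For each $N$, there are $C$ and a finite set of $X\in\CU(\g)$ such that
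\begin{equation}\label{pairest}
\mathsf p(K(F))\le C\max_X\,\sup_g\,\la g\ra^{-N}\mathsf p\big(\widetilde XF(g)\big)\;.
\end{equation}
For a smooth family, $K_\theta(F)$ is smooth in $\theta$ and \eqref{pairest} is locally uniform.
\end{lem}

\begin{proof}
Write $\phi_gF=L_g(\phi\,L_{g^{-1}}F)$. On functions supported in $\supp\phi$, the semi-norm $\mathsf q$ is dominated by a $C^j$-norm. By the Hahn-Banach theorem, the resulting estimate also holds for $E$-valued functions. The $C^j$-norm of $\phi\,L_{g^{-1}}F$ is at most $C\la g\ra^{LN}$ times the right-hand side of \eqref{pairest}, and $L$ does not depend on $j$. It remains to take $M$ large and to use dominated convergence.
\end{proof}

\begin{lem}\label{product}
Let $K$ be rapidly decreasing on $G\times G$ and let $\CA$ be a Fr\'echet algebra. Then
\begin{equation}\label{starK}
(F_1\star F_2)(g):=K\big((g_1,g_2)\mapsto F_1(gg_1)F_2(gg_2)\big)
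\end{equation}
is a left-invariant product on $\CO(G,\CA)$, jointly continuous for bounded convergence. It preserves $\CB(G,\CA)$ if $\CA$ is a Banach algebra. If it is associative on scalar test functions, then it is associative on $\CO(G,\CA)$.
\end{lem}

\begin{proof}
We have $\widetilde X_g\,[F(gg_1)]=(\widetilde{\Ad_{g_1^{-1}}X}\,F)(gg_1)$. Hence, after applying $\widetilde X_g$, the argument of $K$ in \eqref{starK} is a symbol in $(g_1,g_2)$ whose exponent depends on $X$, but whose constants are $O(\la g\ra^{N})$ with $N$ independent of $X$. One can take $N=0$ if $F_1,F_2\in\CB$. The first two claims follow from Lemma \ref{pairing}. Associativity passes from $C_c^\infty(G)\otimes\CA$ to $C_c^\infty(G,\CA)$ by density, and then to $\CO(G,\CA)$ by means of the cut-offs $\phi^{(k)}$.
\end{proof}

\begin{dfn}\label{twist}
A {\bf non-formal twist} for $(G,\omega)$ is a smooth family $K_\theta$ of rapidly decreasing distributions on $G\times G$, defined for $\theta$ near $0$, such that:
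\begin{enumerate}
\item[(i)] the products $\star_\theta$ given by \eqref{starK} are associative on $\CO(G)$, with unit $1$;
\item[(ii)] $f_1\star_0f_2=f_1f_2$ and $\partial_\theta(f_1\star_\theta f_2-f_2\star_\theta f_1)|_{\theta=0}=-i\,r(df_1,df_2)$.
\end{enumerate}
\end{dfn}

Rapid decrease is what makes \eqref{UDF} meaningful for tempered actions. Such actions appear even when one starts from a $C^*$-algebra, since the action on $A^\infty$ grows like powers of $\|\Ad_{g^{-1}}\|$.

\section{Symplectic forms of polynomial type}

We now single out the class of symplectic forms that we shall quantize, and we show that it is stable under symplectic reduction. For the general theory of this reduction, see \cite{BC}.

\subsection{Semi-invariants}

The coadjoint action of $\hat G$ induces an action of $G$ on the affine space $\A=\{\eta\in\hat\g^*:\eta(c)=1\}$. The map $\Phi(g)=g\cdot\ell$ is a local diffeomorphism because $\omega$ is non-degenerate. It is injective, since $e^X\cdot\ell=\ell$ implies $X\cdot\ell=0$ when the eigenvalues are real.

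A {\bf semi-invariant} is a non-zero complex polynomial $P$ on $\A$ with $P(g\cdot\eta)=e^{\lambda(g)}P(\eta)$. Its {\bf weight} $\lambda$ is an integral combination of the $\log\chi_i$, so it lies in $(\g/\n)^*$. Note that $P(\ell)\ne0$, because the orbit of $\ell$ is open.

\begin{dfn}
The form $\omega$ is {\bf of polynomial type} if the weights of the semi-invariants span $(\g/\n)^*$.
\end{dfn}

Every symplectic form on a nilpotent group is of polynomial type. The next proof uses the standard construction of relative invariants \cite{SK}.

\begin{prop}\label{algebraic}
Let $G$ be almost algebraic. If $[\g,\g]^\perp\subset\n$, then $\omega$ is of polynomial type.
\end{prop}

\begin{proof}
Let $\mathbf L$ be the Zariski closure of $\Ad(\hat G)$ in $GL(\hat\g_\C)$. It is a connected solvable group of automorphisms, and the orbit $\mathbf L\cdot\ell$ is Zariski open in $\A_\C$. Let $\mathbf S$ be the stabilizer of $\ell$ and $\mathbf U$ the unipotent radical. A character $\chi$ of the torus $\mathbf L/\mathbf{SU}$ defines a rational function $l\cdot\ell\mapsto\chi(l)$ on $\A_\C$. By unique factorization, its numerator and denominator in lowest terms are semi-invariants.

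Let $X\in\g$ be annihilated by all the weights. We must show that $X\in\n$. By the above, $\ad X\in\mathrm{Lie}(\mathbf S)+\mathrm{Lie}(\mathbf U)$. As $\g=\fa\ltimes\n$, the image of $\mathbf L$ in $GL(\g_\C)$ is the product of a torus and of $\exp(\ad\n_\C)$. So $\mathrm{Lie}(\mathbf U)$ is mapped into $\ad\n_\C$. Hence there are $Y\in\n_\C$ and $D\in\mathrm{Lie}(\mathbf S)$ such that $D$ induces $\ad(X+Y)$ on $\g_\C$. Since $D$ is a derivation and $\ell\circ D=0$, this induced map is skew for $\omega$. By \eqref{cocycle}, $X+\mathrm{Re}\,Y\in[\g,\g]^\perp\subset\n$.
\end{proof}

\begin{rmk}\label{exact}
If $\omega=\eta([\cdot,\cdot])$ is exact, then $[\g,\g]^\perp\subset\n$. Indeed, define $F$ by $\omega(F,\cdot)=\eta$. For $V\in[\g,\g]^\perp$, \eqref{cocycle} gives $\omega([F,V],W)=\omega(V,W)$ for all $W$, so that $V=[F,V]$.
\end{rmk}

\subsection{The reduction step}

Let $\g\ne0$, let $\omega$ be of polynomial type, and fix a flag. Let $z$ span $\g_1$, put $\h=z^\perp$, and let $j\ge2$ be the least index with $\g_j\not\subset\h$. We write $Z=\exp\R z$, both in $G$ and in $\hat G$.

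\begin{lem}\label{reduction}
\begin{enumerate}
\item[(i)] The space $\h$ is a subalgebra, and $\R z$ is an ideal of $\hat\h$. The symplectic form induced on $\g'=\h/\R z$ is of polynomial type, with central extension $\hat\h/\R z$. The nilradicals of $\h$ and $\g'$ are $\n\cap\h$ and $(\n\cap\h)/\R z$. In particular, the flag of $\g$ induces a flag of $\g'$.
\item[(ii)] After rescaling $z$, there is an $x\in\g_j\setminus\h$ such that one of the following holds in $\hat\g$:
$$
\text{{\bf flat case:} } j\le d,\ [x,z]=-c\,;\qquad\text{{\bf curved case:} } j>d,\ [x,z]=-z-c\;.
$$
\item[(iii)] Let $U$ be the real line with the chart $u(q)=q$ in the flat case and $u(q)=\sinh q$ in the curved case. Let $H=\exp\h$. Then $(q,h)\mapsto e^{qx}h$ is a tempered diffeomorphism $U\times H\to G$, and likewise for $\hat H$ and $\hat G$. The action of $G$ on $U\simeq G/H$ is trivial on $G_{j-1}$ and reads
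$$
g\cdot s=\chi_j(g)\,s+\tau(g)\;.
$$
With $\xi(q)=q$ in the flat case and $\xi(q)=e^q-1$ in the curved case, we have in $\hat G$
\begin{equation}\label{zx}
e^{yz}e^{qx}\in e^{qx}\,e^{y\xi(q)c}\,Z\;.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $[X,z]=\rho(X)z+\gamma(X)c$ in $\hat\g$, so that $\h=\ker\gamma$. The Jacobi identity gives
\begin{equation}\label{gamma}
\gamma([X,Y])=\gamma(X)\rho(Y)-\gamma(Y)\rho(X)\;,
\end{equation}
and the first assertions follow. The hyperplane $\{\eta(z)=0\}$ of $\A$ is stable under $H$. The group $Z$ acts on it by translations along $\gamma$, which spans the annihilator of $\hat\h$. A semi-invariant of weight $\lambda$ is $Z$-invariant and does not vanish at $\ell$. It therefore descends to a semi-invariant for $\g'$, of weight $\lambda|_\h$. So the common kernel of the weights of $\g'$ is contained in the nilpotent ideal $(\n\cap\h)/\R z$. Since it contains the nilradical of $\g'$, the three spaces coincide. The nilradical of $\h$ is mapped into that of $\g'$, hence it equals $\n\cap\h$.

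(ii) If $j\le d$, then $\rho$ vanishes on $\g_j$, and we normalize $x$. If $j>d$, then $\gamma\in(\g/\n)^*$, and \eqref{gamma} shows that $\rho$ is a multiple of $\gamma$. It suffices to exclude $\rho=0$. In that case, the affine function $\zeta(\eta)=\eta(z)$ satisfies $\zeta(g\cdot\ell)=-\gamma(g)$. Writing $\gamma$ as a combination of weights, we get $d\zeta=\sum_kt_k\,dP_k/P_k$ on the open orbit, hence as rational one-forms. On a line through $\ell$ along which $\zeta$ is not constant, the right-hand side tends to zero at infinity and the left-hand side does not. This is a contradiction.

(iii) We have $G=G_jH$, $G_{j-1}\subset H$ and $e^{\R x}\cap H=\{e\}$, so the map is a diffeomorphism. The normal subgroup $G_{j-1}$ acts trivially on $G/H$, and \eqref{conj} gives the formula for the action. From (ii) we get $\Ad_{e^{-qx}}z\in\xi(q)c+\R z$, which proves \eqref{zx}. It remains to see that $\tau:G\to U$ is tempered. In the flat case, $\tau(g)=\ell(\Ad_{g^{-1}}z)$ is a matrix entry of the adjoint representation of $\hat G$. In the curved case, $\chi_j=1$ and $\tau\in(\g/\n)^*$.
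\end{proof}

We put $G'=H/Z$, we write $\bar h$ for the class in $G'$ of an element of $H$ or $\hat H$, and we mark with a prime the objects attached to $G'$. We use coordinates on $G$ with $e_1=z$, and we let $\sigma:G\to\hat G$ be the tempered section given by the same product of exponentials. Each $g$ is uniquely written as $e^{yz}g^\flat$, with $g^\flat$ in $G^\flat:=\{y_1=0\}$, and $\sigma(e^{yz}g)=e^{yz}\sigma(g)$.

\section{The quantization map}

From here to the end of Section 6, $\omega$ is of polynomial type. The aim of this section is to construct an equivariant isomorphism between $\CS(G)$ and the space of operators with Schwartz kernel, with control as $\theta\to0$.

\subsection{The representation}

For $\theta\ne0$, we define a unitary representation $\pi=\pi_\theta$ of $\hat G$ on $L^2(\R^n)$, by induction on $n$. If $n=0$, put $\pi(e^{tc})=e^{it/\theta}$. In general, view $\pi'$ as a representation of $\hat H$ which is trivial on $Z$. Identify $L^2(\R^n)$ with $L^2(U,du;L^2(\R^{n-1}))$, and let $\pi$ be the induced representation:
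\begin{equation}\label{ind}
(\pi(g)\psi)(q)=\Big(\frac{du(s)}{du(q)}\Big)^{1/2}\pi'(h)\,\psi(s)\,,\qquad\text{where}\quad g\,e^{sx}=e^{qx}h\;.
\end{equation}
By \eqref{zx}, $\pi(e^{yz})$ is the multiplication by $e^{iy\xi(q)/\theta}$. By induction,
\begin{equation}\label{form}
(\pi(g)\psi)(u)=J(g,u)\,e^{i\varphi(g,u)/\theta}\,\psi(g^{-1}\cdot u)\,,\qquad u\in\R^n\;.
\end{equation}
Here the action of $G$ on $\R^n$ is transitive and tempered, $J$ is a positive unit, $\varphi$ is real and tempered, and none of them depends on $\theta$. Moreover,
\begin{equation}\label{phizero}
\tfrac d{dt}\varphi(e^{tX},0)\big|_{t=0}=\ell(X)\,,\qquad X\in\hat\g\;,
\end{equation}
as one sees by considering separately $X=x$ and $X\in\hat\h$.

Put $\|\psi\|_{N,\theta}=\sum_{|\alpha|,|\beta|\le N}\|u^\alpha(\theta\partial_u)^\beta\psi\|_2$. For nilpotent groups and fixed $\theta$, the next estimate is classical \cite{Ho,Pe}.

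\begin{lem}\label{coeff}
For all $M$ and $\theta_0$, there are $N$ and $C$ such that, for $0<|\theta|\le\theta_0$,
$$
|\la\psi_1,\pi(\sigma g)\psi_2\ra|\le C\la g\ra^{-M}\|\psi_1\|_{N,\theta}\|\psi_2\|_{N,\theta}\;.
$$
\end{lem}

\begin{proof}
We argue by induction on $n$. Write $g=e^{yz}g^\flat$. In \eqref{ind}, $g^\flat$ is a tempered function of $(q,\bar h,s)$, so that $\la\bar h\ra^{-1}\le C\la g^\flat\ra^{-1/L}\la u(q)\ra\la u(s)\ra$ for some $L$. The induction hypothesis and the Cauchy-Schwarz inequality in $q$ then give the required estimate with $\la g^\flat\ra^{-M}$ in place of $\la g\ra^{-M}$.

Next, \eqref{form} shows that for each $N$ there is an $N'$ with $\|\pi(\sigma g^\flat)\psi\|_{N,\theta}\le C\la g^\flat\ra^{N'}\|\psi\|_{N',\theta}$. We have $\pi(\sigma g)=e^{iy\xi/\theta}\pi(\sigma g^\flat)$, and $du/d\xi$ is tempered on $U$. Integrating by parts $k$ times with $\theta\partial_\xi$, we get the estimate with $\la y\ra^{-k}\la g^\flat\ra^{N_k}$ in place of $\la g\ra^{-M}$, for some $N_k$. The geometric mean of this bound and of the first one, taken with $M=N_k+k$, gives the factor $(\la y\ra\la g^\flat\ra)^{-k/2}$.
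\end{proof}

\subsection{Triangular families}

Let $\Pi$ be the parity operator, $(\Pi\psi)(u)=\psi(-u)$. In the notation of \eqref{ind}, $(\Pi\psi)(q)=\Pi'\psi(-q)$. Let $\CT=\R^k$ be a space of parameters $\bt$, whose first coordinate is $\theta$.

\begin{dfn}
A tempered map $\CT\times G\to G$, $(\bt,g)\mapsto\beta(g)$, is a {\bf triangular family} if $\beta=\mathrm{id}$ when $\theta=0$, and if there are positive units $\nu_i$ on $\CT$, with $\nu_i=1$ for $i>d$, such that
\begin{equation}\label{triang}
\beta(e^Yg)\in G_{i-1}\,e^{\nu_iY}\beta(g)\qquad\text{for all }Y\in\g_i,\ g\in G\;.
\end{equation}
An operator on $\CS(\CT\times\R^{2n})$ is {\bf elementary} if it is a finite composition of multiplications by units, pull-backs by tempered diffeomorphisms which preserve $\bt$, and partial Fourier transforms in the variables of $\R^{2n}$.
\end{dfn}

By \eqref{triang}, $\beta$ descends to each quotient $G/G_i$, and $\nu_i=1$ when $\theta=0$. Elementary operators form a group which is stable under transposition. The following is the main technical result of the paper.

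\begin{prop}\label{main}
Let $\beta$ be a triangular family. There is an elementary operator $f\mapsto\kappa$ from $\CS(\CT\times G)$ to $\CS(\CT\times\R^n\times\R^n)$ such that, for $\theta\ne0$ and $\psi\in\CS(\R^n)$,
\begin{equation}\label{mainid}
|\theta|^{-n}\!\int_Gf(\bt,g)\big(\pi(\sigma g)\,\Pi\,\pi(\sigma\beta(g))^{-1}\psi\big)(u)\,dg=\int_{\R^n}\!\kappa(\bt,u,v)\,\psi(u+\theta v)\,dv\;.
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial.

\smallskip
\emph{Step 1: a first change of variables.} For $g\in G$ and $s\in U$, define $q,q'\in U$ and $h,h'\in H$ by
\begin{equation}\label{incidence}
g\,e^{sx}=e^{qx}h\,,\qquad\beta(g)\,e^{-sx}=e^{q'x}h'\;.
\end{equation}
We claim that $(\bt,g,s)\mapsto(\bt,q,q',h)$ is a tempered diffeomorphism. Given $q$ and $h$, put $g_0=e^{qx}h$, so that $g=g_0e^{-sx}$. By \eqref{conj} and \eqref{triang}, $\beta(g)\in G_{j-1}\exp(-s\nu_j\chi_j(g_0)x)\,\beta(g_0)$. Hence
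\begin{equation}\label{solves}
q'=\beta(g)\cdot(-s)=\tau(\beta(g_0))-s\,\big(\nu_j\chi_j(g_0)+\chi_j(\beta(g_0))\big)\;.
\end{equation}
The last factor is a unit, and it equals $2$ in the curved case. So \eqref{solves} determines $s$ as a tempered function with values in $U$, which proves the claim.

Multiplying $g$ on the left by an element of $Z$ changes neither $q,q'$ nor $\bar h,\bar h'$. We thus obtain a tempered diffeomorphism $(\bt,g^\flat,s)\mapsto(\bt,q,q',\bar h)$. If $\theta=0$ and $q=q'$, then \eqref{solves} gives $s=0$, and so $h'=h$.

\smallskip
\emph{Step 2: the reduced family.} Let $\CT'=\CT\times\R^2$, with points $\bt'=(\bt,u_1,v_1)$, and define $q,q'$ on $\CT'$ by $u(q)=u_1$ and $u(q')=u_1+\theta v_1$. By Step 1, the formula $\beta'(\bar h):=\bar h'$ defines a tempered map $\CT'\times G'\to G'$, equal to the identity when $\theta=0$. Explicitly,
$$
h'=e^{-q'x}\,\beta\big(e^{qx}h\,e^{-sx}\big)\,e^{-sx}\;.
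$$
We check that $\beta'$ is triangular. The steps of the flag of $\g'$ correspond to the indices $i\ne1,j$. Replace $h$ by $e^Yh$, with $Y\in\g_i\cap\h$.

If $i<j$, then $g_0$ is unchanged modulo $G_{j-1}$, so $s$ is unchanged by \eqref{solves}. By \eqref{conj} and \eqref{triang}, $h'$ is multiplied on the left by $e^{\nu_i'Y}$ modulo $G_{i-1}$, with $\nu_i'=\nu_i\,\chi_i(e^{(q-q')x})$.

If $i>j$, then $x\in\g_{i-1}$, so $h'\equiv\beta(h)$ modulo $G_{i-1}$. Thus $h'$ is multiplied by $e^{\nu_iY}$ modulo $G_{i-1}\cap H$, and we put $\nu'_i=\nu_i$.

In both cases $\nu_i'$ is a positive unit, equal to $1$ if $i>d$.

\smallskip
\emph{Step 3: a second change of variables.} The function
\begin{equation}\label{zeta}
\zeta:=\theta^{-1}\big(\xi(q)-\nu_1\xi(q')\big)
\end{equation}
is tempered on $\CT'$, because the bracket vanishes when $\theta=0$. We claim that the tempered map
$$
\Theta:(\bt,u_1,v_1,\bar h)\mapsto(\bt,\zeta,g^\flat)
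$$
is a tempered diffeomorphism. Given $(\bt,\zeta,g)$ with $g\in G^\flat$, we must solve $\xi(g\cdot s)-\nu_1\xi(\beta(g)\cdot(-s))=\theta\zeta$ for $s$. In the flat case the unique solution is
$$
s=\frac{\theta\zeta-\tau(g)+\nu_1\tau(\beta(g))}{\chi_j(g)+\nu_1\chi_j(\beta(g))}\;.
$$
In the curved case, $q=\tau(g)+s$ and $q'=\tau(\beta(g))-s$. The positive numbers $e^q$ and $\nu_1e^{q'}$ have difference $b=\theta\zeta+1-\nu_1$ and product $a=\nu_1e^{\tau(g)+\tau(\beta(g))}$. They are therefore equal to $\frac12(\sqrt{b^2+4a}\pm b)$, and they are units since $a$ is.

In both cases, $s$ is a tempered function with values in $U$, and it vanishes when $\theta=0$. So $q$, $q'$ and $\bar h$ are tempered, and so is $v_1=(u(q')-u(q))/\theta$. We have constructed a tempered map which is a two-sided inverse of $\Theta$ for $\theta\ne0$, hence everywhere by continuity.

\smallskip
\emph{Step 4: the induction.} Fix $q$. For $g\in G^\flat$, put $s=g^{-1}\cdot q$ and lift \eqref{incidence} to $\hat G$ by setting $\hat h=e^{-qx}\sigma(g)e^{sx}$ and $\hat h'=e^{-q'x}\sigma(\beta(g))e^{-sx}$. By \eqref{ind},
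\begin{equation}\label{integrand}
\big(\pi(\sigma g)\,\Pi\,\pi(\sigma\beta(g))^{-1}\psi\big)(q)=m_1\,\pi'(\hat h)\,\Pi'\,\pi'(\hat h')^{-1}\psi(q')\;,
\end{equation}
where $m_1$ is a unit. Replacing $g$ by $e^{yz}g$ multiplies $\sigma g$ on the left by $e^{yz}$, and $\sigma\beta(g)$ by $e^{\nu_1yz}$. This multiplies \eqref{integrand} by $e^{iy\zeta}$. The Haar density does not depend on $y$. So the integration over $y$ in \eqref{mainid} replaces $f$ by
$$
\hat f(\bt,\zeta,g)=\int f(\bt,e^{yz}g)\,e^{iy\zeta}\,dy\;.
$$
In the remaining integral over $G^\flat$, we pass to the variables $(u(q'),\bar h)$. By Step 1, the Jacobian is a unit. We then put $u(q')=u_1+\theta v_1$, which produces a factor $|\theta|$.

The images of $\hat h$ and $\hat h'$ in $\hat G'$ are $e^{\varphi_1c}\sigma'(\bar h)$ and $e^{\varphi_2c}\sigma'(\beta'(\bar h))$, where $\varphi_1,\varphi_2$ are tempered on $\CT'\times G'$. When $\theta=0$ we have $\hat h=\hat h'$, so $\varphi_1=\varphi_2$. Hence $e^{i(\varphi_1-\varphi_2)/\theta}$ is a unit. Collecting all the units into a single one $m$, and putting $f'=m\cdot(\hat f\circ\Theta)$, we find that the left-hand side of \eqref{mainid} equals
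$$
\int_\R dv_1\;|\theta|^{-(n-1)}\int_{G'}f'(\bt',\bar h)\;\pi'(\sigma'\bar h)\,\Pi'\,\pi'(\sigma'\beta'(\bar h))^{-1}\,\psi(u_1+\theta v_1,\cdot)\,d\bar h\;.
$$
The operator $f\mapsto f'$ is elementary by Step 3. The induction hypothesis, applied to the family $\beta'$ over $\CT'$, completes the proof.
\end{proof}

\subsection{The Weyl calculus}

We now take $\CT=\R$ and $\beta=\mathrm{id}$. For $\theta\ne0$, the self-adjoint unitary $\Omega_\theta(g)=\pi(g)\Pi\pi(g)^{-1}$ only depends on the image of $g$ in $G$.

\begin{thm}\label{Weyl}
There are a smooth function $\theta\mapsto\mathsf c_\theta\in\R^*$ and isomorphisms $\kappa_\theta:\CS(G)\to\CS(\R^{2n})$, $\theta\in\R$, with the following properties.
\begin{enumerate}
\item[(i)] The maps $\kappa_\theta$ and $\kappa_\theta^{-1}$ act continuously on $C^\infty(\R,\CS)$. For each $\theta$, they extend to weakly continuous isomorphisms of the spaces $\CS'$.
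\item[(ii)] For $\theta\ne0$, the operator $\Op_\theta(f):=\mathsf c_\theta|\theta|^{-n}\int f(g)\,\Omega_\theta(g)\,dg$ satisfies
$$
(\Op_\theta(f)\psi)(u)=\int\kappa_\theta(f)(u,v)\,\psi(u+\theta v)\,dv\;.
$$
\item[(iii)] We have $\Op_\theta(L_gf)=\pi(g)\Op_\theta(f)\pi(g)^{-1}$ and $\Op_\theta(\bar f)=\Op_\theta(f)^*$. Moreover $\kappa_\theta(1)=\delta(v)$, so that $\Op_\theta(1)=\mathrm{Id}$.
\end{enumerate}
\end{thm}

\begin{proof}
An elementary operator acts separately for each $\theta$, and so do its inverse and its transpose. Hence Proposition \ref{main} gives everything except the last assertion, with $\mathsf c_\theta=1$. For this choice, consider the non-zero distributions $\kappa_\theta^{-1}(\delta(v))$ on $G$. They depend smoothly on $\theta$. For $\theta\ne0$, they are real and left-invariant, since they correspond to the identity operator. So they are non-zero real constants $\mathsf c_\theta$ for all $\theta$, and we multiply $\kappa_\theta$ by $\mathsf c_\theta$.
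\end{proof}

\section{Non-formal star-products}

In this section we show that the composition of symbols is given by a non-formal twist. For $\theta\in\R$, define $\star_\theta$ on $\CS(G)$ by
\begin{equation}\label{comp}
\kappa_\theta(f_1\star_\theta f_2)(u,v)=\int\kappa_\theta(f_1)(u,w)\,\kappa_\theta(f_2)(u+\theta w,v-w)\,dw\;.
\end{equation}
This is a continuous product on $C^\infty(\R,\CS(G))$. For $\theta\ne0$, we have $\Op_\theta(f_1\star_\theta f_2)=\Op_\theta(f_1)\Op_\theta(f_2)$. Hence $\star_\theta$ is associative and left-invariant, and complex conjugation is an involution for it. By continuity, this is also true for $\theta=0$.

\subsection{Off-diagonal decay}

\begin{prop}\label{decay}
Given $k$, $M$, $\theta_0$ and a continuous semi-norm $\mathsf p$ on $\CS(G)$, there is a continuous semi-norm $\mathsf q$ such that, for $|\theta|\le\theta_0$,
$$
\mathsf p\big(\partial_\theta^k(f_1\star_\theta L_gf_2)\big)\le\la g\ra^{-M}\,\mathsf q(f_1)\,\mathsf q(f_2)\;.
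$$
\end{prop}

\begin{proof}
Let $\varrho\in C_c^\infty(\R)$ be equal to $1$ near $[-\theta_0,\theta_0]$, and put
$$
\Xi_g=\varrho(\theta)\,\kappa_\theta(f_1\star_\theta L_gf_2)\in\CS(\R^{1+2n})\;.
$$
In what follows, all constants are bounded by products of semi-norms of $f_1$ and $f_2$. Each Schwartz semi-norm of $\Xi_g$ is polynomially bounded in $\la g\ra$. We must show that it decreases rapidly.

The integral kernel of $\Op_\theta(f_i)$ is $|\theta|^{-n}\kappa_\theta(f_i)(u,(u'-u)/\theta)$. For $\theta\in\supp\varrho$, its norm $\|\cdot\|_{N,\theta}$ in $u'$ is at most $C|\theta|^{-n/2}\la u\ra^{-n}$, and the same holds with $u$ and $u'$ exchanged. By Lemma \ref{coeff}, the kernel of $\Op_\theta(f_1)\pi(\sigma g)\Op_\theta(f_2)$ is therefore bounded by $C|\theta|^{-n}\la g\ra^{-M}\la u\ra^{-n}\la u'\ra^{-n}$. This operator has the same Hilbert-Schmidt norm as $\Op_\theta(f_1\star_\theta L_gf_2)$. Since $\|\Op_\theta(f)\|_{HS}=|\theta|^{-n/2}\|\kappa_\theta(f)\|_2$, we get for every $M$
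$$
\|\Xi_g(\theta)\|_{L^2(\R^{2n})}\le C_M\,|\theta|^{-n/2}\la g\ra^{-M}\;.
$$
We use this bound for $|\theta|\ge\la g\ra^{-R}$ and the polynomial bound for $|\theta|\le\la g\ra^{-R}$. Taking $R$ large and then $M$ large, we see that $\|\Xi_g\|_{L^2(\R^{1+2n})}$ decreases rapidly. Finally, with $\Lambda$ the harmonic oscillator on $\R^{1+2n}$, we have $\|\Lambda^l\Xi_g\|_2^2\le\|\Xi_g\|_2\,\|\Lambda^{2l}\Xi_g\|_2$. So all the semi-norms decrease rapidly.
\end{proof}

\subsection{The classical limit}

Put $\mathsf s_\theta(f)(u,\eta)=\int\kappa_\theta(f)(u,v)\,e^{i\eta\cdot v}\,dv$.

\begin{prop}\label{limit}
The Taylor series of $\star_\theta$ at $\theta=0$ is a left-invariant bidifferential star-product, given by a series $\sum_k\theta^kF_k$ with $F_k\in\CU(\g_\C)^{\otimes2}$, $F_0=1\otimes1$ and $F_1-F_1^{21}=-ir$. Moreover, there is a Poisson open embedding $\iota:G\to T^*\R^n$ such that $\mathsf s_0(f)=f\circ\iota^{-1}$, extended by zero, for all $f\in C_c^\infty(G)$.
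\end{prop}

\begin{proof}
By \eqref{comp}, the Taylor series of the symbols $\mathsf s_\theta$ are multiplied according to the rule
\begin{equation}\label{standard}
\sum_\alpha\frac{(-i\theta)^{|\alpha|}}{\alpha!}\,\partial_\eta^\alpha\mathsf s_1\,\partial_u^\alpha\mathsf s_2\;.
\end{equation}
Its commutator is $-i\theta\{\mathsf s_1,\mathsf s_2\}+O(\theta^2)$, where $\{\mathsf s_1,\mathsf s_2\}=\partial_\eta\mathsf s_1\cdot\partial_u\mathsf s_2-\partial_u\mathsf s_1\cdot\partial_\eta\mathsf s_2$.

Put $\iota(g)=(g\cdot0,\,\partial_u\varphi(g,g\cdot0))$. For $X\in\hat\g$, let $\mu_X(u,\eta)$ be the principal symbol of the first order semi-classical operator $-i\theta\,d\pi(X)$. Then $\{\mu_X,\mu_Y\}=\mu_{[X,Y]}$, and $\mu_X(0,0)=\ell(X)$ by \eqref{phizero}. Apply the identity $d\pi(X)\pi(g)=\pi(g)\,d\pi(\Ad_{g^{-1}}X)$ to a function equal to $1$ near $0$, evaluate at $g\cdot0$, and keep the leading term in $\theta$. This gives
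$$
\mu_X(\iota(g))=\ell(\Ad_{g^{-1}}X)=\Phi(g)(X)\;.
$$
Since $\Phi$ is an open embedding, so is $\iota$. The functions $\Phi(\cdot)(X)$ satisfy the commutation relations of $\hat\g$ for the left-invariant bracket $r$. Hence $\iota$ is a Poisson map.

Now fix $f\in C_c^\infty(G)$ and $u\in\R^n$. By \eqref{form},
$$
(\Omega_\theta(g)\psi)(u)=\frac{J(g,u)}{J(g,u')}\,e^{i(\varphi(g,u)-\varphi(g,u'))/\theta}\,\psi(u')\,,\qquad u'=g\cdot(-(g^{-1}\cdot u))\;.
$$
The map $g\mapsto u'$ takes the value $u$ exactly on $G^u=\{g:g\cdot0=u\}$. It is a submersion there: with $w=g^{-1}\cdot u$, we have $u'-u=g\cdot(-w)-g\cdot w$, and $g\mapsto w$ is a submersion. Near $G^u\cap\supp f$, we can therefore use $(b,u')$, with $b\in G^u$, as coordinates on $G$. For $\theta v$ small, we get
$$
\kappa_\theta(f)(u,v)=\mathsf c_\theta\int_{G^u}f(g)\,m\;e^{i(\varphi(g,u)-\varphi(g,u+\theta v))/\theta}\,db\;,
$$
where $g$ and $m>0$ are smooth functions of $(b,\theta v)$, and $g=b$ when $\theta v=0$. Write $\iota(b)=(u,\eta(b))$. Then $\partial_\theta^k\kappa_\theta(f)(u,v)|_{\theta=0}$ is a finite sum of terms
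$$
v^\alpha\int_{G^u}(D_\alpha f)(b)\,e^{-i\eta(b)\cdot v}\,db\;,
$$
with differential operators $D_\alpha$. As $b\mapsto\eta(b)$ is an open embedding of $G^u$ into $\R^n$, Fourier inversion shows that $\partial_\theta^k\mathsf s_\theta(f)|_{\theta=0}$ is supported in $\iota(\supp f)$. It also shows that $\mathsf s_0(f)\circ\iota=m_0f$, for a function $m_0$ independent of $f$. Since $\mathsf s_0(\phi^{(k)})\to\mathsf s_0(1)=1$ weakly, we have $m_0=1$.

By Peetre's theorem, a linear operator which does not increase supports is locally differential. So the Taylor series of $f\mapsto\mathsf s_\theta(f)\circ\iota$ is a series of differential operators starting with the identity. By density, this holds on $\CS(G)$. This series intertwines $\star_\theta$ with \eqref{standard}, and it does not affect the first order commutator. The proposition follows.
\end{proof}

\subsection{The twist}

\begin{thm}\label{existence}
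Let $\omega$ be of polynomial type. Then $K_\theta(f_1\otimes f_2):=(f_1\star_\theta f_2)(e)$ defines a non-formal twist, for $\theta\in\R$. Its Taylor series at $0$ is the formal Drinfel'd twist $\sum_k\theta^kF_k$.
\end{thm}

\begin{proof}
By the kernel theorem, $K_\theta\in\CS'(G\times G)$. Left-invariance gives
$$
K_\theta(L_gf_1\otimes L_hf_2)=(f_1\star_\theta L_{g^{-1}h}f_2)(g^{-1})\;.
$$
By Proposition \ref{decay}, this expression and its $\theta$-derivatives decrease rapidly in $(g^{-1},g^{-1}h)$, hence in $(g,h)$. As $\CS(G\times G)$ is the completed projective tensor product of two copies of $\CS(G)$, we obtain a smooth family of rapidly decreasing distributions. The product \eqref{starK} extends $\star_\theta$, and it is associative by Lemma \ref{product}. The classical limit is given by Proposition \ref{limit}.

Last, let $\theta\ne0$ and $f\in\CS(G)$. In $\CS'(G)$ we have $\phi^{(k)}\to1$ and $\phi^{(k)}\star_\theta f\to1\star_\theta f$. Hence $\Op_\theta(1\star_\theta f)=\Op_\theta(1)\Op_\theta(f)=\Op_\theta(f)$, and $1\star_\theta f=f$. Similarly $f\star_\theta1=f$. These identities extend to $\CO(G)$ by bounded convergence.
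\end{proof}

\section{Deformation of Fr\'echet algebras}

We now transfer the star-product to an arbitrary algebra on which $G$ acts, following the scheme of \cite{Ri,BG}.

\begin{dfn}
A strongly continuous action $\alpha$ of $G$ by automorphisms of a Fr\'echet algebra $\CA$ is {\bf tempered} if, for each continuous semi-norm $\mathsf p$, there are a continuous semi-norm $\mathsf q$ and an $N$ with $\mathsf p(\alpha_g(a))\le\la g\ra^N\mathsf q(a)$.
\end{dfn}

The smooth vectors form a dense subalgebra $\CA^\infty$, which is a Fr\'echet algebra for the semi-norms $\mathsf p(Xa)$, $X\in\CU(\g)$. For $a\in\CA^\infty$, put $\tilde a(g)=\alpha_g(a)$.

\begin{thm}\label{Frechet}
Let $\omega$ be of polynomial type and let $\alpha$ be a tempered action on a Fr\'echet algebra $\CA$. For every $\theta\in\R$, the formula
$$
a\star_\theta b:=K_\theta\big((g,h)\mapsto\alpha_g(a)\,\alpha_h(b)\big)
$$
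defines a continuous associative product on $\CA^\infty$. The map $\theta\mapsto a\star_\theta b\in\CA^\infty$ is smooth, and its Taylor series at $0$ is obtained by applying $\sum_k\theta^kF_k$ to $a\otimes b$ and multiplying. A unit of $\CA$ remains a unit, an invariant continuous involution remains an involution, and continuous equivariant homomorphisms remain homomorphisms.
\end{thm}

\begin{proof}
The action on $\CA^\infty$ is tempered, because $X\alpha_g(a)=\alpha_g((\Ad_{g^{-1}}X)a)$. Since $\widetilde X\tilde a(g)=\alpha_g(Xa)$, we have $\tilde a\in\CO(G,\CA^\infty)$, with exponents independent of $a$ and constants bounded by semi-norms of $a$. Lemma \ref{pairing} then shows that the product is well defined, continuous and smooth in $\theta$, with the stated Taylor series. As $\alpha_g$ commutes with $K_\theta$, we have
\begin{equation}\label{tilde}
\widetilde{a\star_\theta b}=\tilde a\star_\theta\tilde b\;.
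\end{equation}
Associativity now follows from Lemma \ref{product}, by evaluation at $e$. The remaining assertions follow from Lemma \ref{pairing} and from the identities $1\star_\theta f=f\star_\theta1=f$ and $\overline{f_1\star_\theta f_2}=\bar f_2\star_\theta\bar f_1$.
\end{proof}

\section{Deformation of $C^*$-algebras}

Throughout this section, $A$ is a $C^*$-algebra, faithfully represented on a Hilbert space $\CH$. We first prove a boundedness theorem, and then we study the deformed norms.

\subsection{A Calder\'on-Vaillancourt estimate}

By Theorem \ref{Weyl}(i), for $\psi,\psi'\in\CS(\R^n)$, the functional $f\mapsto\la\psi,\Op_\theta(f)\psi'\ra$ is the integration against a Schwartz function. For $F\in\CB(G,A)$, the same integral defines $\la\psi,\Op_\theta(F)\psi'\ra\in A$.

\begin{prop}\label{CV}
For $\theta\ne0$, $\Op_\theta$ is an injective $*$-homomorphism from $(\CB(G,A),\star_\theta)$ into the bounded operators on $L^2(\R^n)\otimes\CH$. For each $\theta_0$, there are $j$ and $C$ such that
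$$
\|\Op_\theta(F)\|\le C\|F\|_j\,,\qquad0<|\theta|\le\theta_0\;.
$$
\end{prop}

\begin{proof}
For $f\in\CS(G,A)$, we have $\|\Op_\theta(f)\|\le\int\sup_u\|\kappa_\theta(f)(u,v)\|\,dv$, which is bounded by a semi-norm of $f$ uniformly in $\theta$. Proposition \ref{decay} extends to $\CS(G,A)$, which is the completed projective tensor product of $\CS(G)$ and $A$.

Put $T_g=\Op_\theta(\phi_gF)$ and $f_g=\phi\,L_{g^{-1}}F$. The operator $T_g^*T_h$ is unitarily equivalent to $\Op_\theta(f_g^*\star_\theta L_{g^{-1}h}f_h)$, and similarly for $T_gT_h^*$. So for each $M$ there is a $j$ with
\begin{equation}\label{almost}
\|T_g^*T_h\|+\|T_gT_h^*\|\le C\la g^{-1}h\ra^{-M}\|F\|_j^2\;.
\end{equation}
For $M$ large, the square root of the right-hand side is integrable in $h$, with integral at most $C\|F\|_j$ independently of $g$. The Cotlar-Stein lemma gives the same bound for the norm of $\int_{D_k}T_g\,dg=\Op_\theta(\phi^{(k)}F)$. These operators converge to $\Op_\theta(F)$ on Schwartz vectors in the weak sense, which proves the estimate.

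Multiplicativity holds on $C_c^\infty(G,A)$. It extends to $\CB(G,A)$ by removing the cut-offs in the two factors one after the other, using Lemma \ref{product}. Injectivity follows from Theorem \ref{Weyl}(i).
\end{proof}

\subsection{The continuous field}

Let $\alpha$ be a strongly continuous action of $G$ on $A$ by $*$-automorphisms. For $a\in A^\infty$, we have $\tilde a\in\CB(G,A)$. Put
$$
\|a\|_\theta:=\|\Op_\theta(\tilde a)\|\quad(\theta\ne0)\,,\qquad\|a\|_0:=\|a\|\;.
$$

\begin{thm}\label{Cstar}
Let $\omega$ be of polynomial type. Then $\|\cdot\|_\theta$ is a $C^*$-norm on $(A^\infty,\star_\theta,*)$, independent of $\CH$. Equivariant $*$-homomorphisms are contractive for these norms, and isometric if they are injective. For each $a\in A^\infty$, the function $\theta\mapsto\|a\|_\theta$ is continuous on $\R$. Thus the completions $A_\theta$ form a continuous field with $A_0=A$.
\end{thm}

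\begin{proof}
The first assertion follows from \eqref{tilde} and Proposition \ref{CV}. The norm $\|a\|_\theta$ is the supremum of the norms of the finite matrices $(\la\psi_i,\Op_\theta(\tilde a)\psi_l\ra)$ over $A$, where $(\psi_i)$ is the Hermite basis. This gives the independence of $\CH$ and the statement on homomorphisms. In particular, we may adjoin a unit to $A$. It remains to prove continuity.

\smallskip
\emph{Upper semi-continuity at $0$.} For $\varepsilon>0$, the element $b=(\|a\|^2+\varepsilon-a^*a)^{1/2}$ is smooth. As $\theta\to0$, we have $a^*\star_\theta a+b\star_\theta b\to\|a\|^2+\varepsilon$ in $A^\infty$. The uniform estimate of Proposition \ref{CV} gives $\limsup\|a\|_\theta^2\le\|a\|^2+\varepsilon$.

\smallskip
\emph{Lower semi-continuity at $0$.} Let $f\in C_c^\infty(G)$ and let $\eta\in\CH$ be a unit vector. Comparing Hilbert-Schmidt norms in $\Op_\theta(\tilde a\star_\theta f)=\Op_\theta(\tilde a)\Op_\theta(f)$, we get
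$$
\|\kappa_\theta(\tilde a\star_\theta f)\,\eta\|_{L^2}\le\|a\|_\theta\,\|\kappa_\theta(f)\|_{L^2}\;.
$$
By Proposition \ref{decay} and its complex conjugate, the integral $\tilde a\star_\theta f=\int(\phi_g\tilde a)\star_\theta f\,dg$ converges in $\CS(G,A)$, uniformly for bounded $\theta$. So it tends to $\tilde af$ as $\theta\to0$. The embedding $\iota$ of Proposition \ref{limit} pulls the Lebesgue measure back to a Haar measure. Therefore
$$
\|\tilde af\eta\|_{L^2(G)}\le\liminf_{\theta\to0}\|a\|_\theta\;\|f\|_{L^2(G)}\;.
$$
Letting $f$ concentrate at $e$, we obtain $\|a\eta\|\le\liminf\|a\|_\theta$.

\smallskip
\emph{Continuity away from $0$.} Let $\theta$ vary in a compact interval $I$ not containing $0$. Fix a unit vector $\psi\in\CS(\R^n)$ and put $\psi_g=\pi(\sigma g)\psi$. The projection onto $\psi$ is $\Op_\theta(f_\theta)$, where $f_\theta\in\CS(G)$ is smooth in $\theta$. The function $\int L_gf_\theta\,dg$ is a constant $d_\theta$. Applying $\Op_\theta$, we get $\int|\la\psi_g,\psi'\ra|^2dg=d_\theta\|\psi'\|^2$. So $d_\theta>0$, and $(W\psi')(g)=d_\theta^{-1/2}\la\psi_g,\psi'\ra$ defines an isometry into $L^2(G)$.

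The operator $T=W\Op_\theta(\tilde a)W^*$ has norm $\|a\|_\theta$. Its $A$-valued kernel
$$
t_\theta(g,h)=d_\theta^{-1}\la\psi_g,\Op_\theta(\tilde a)\psi_h\ra
$$
is jointly continuous in $(\theta,g,h)$. Decompose $\tilde a=\int\phi_k\tilde a\,dk$, and apply Proposition \ref{decay}, as in \eqref{almost}, on each side of $\Op_\theta(\phi_k\tilde a)$. For any $M$, this gives, uniformly on $I$,
$$
\|t_\theta(g,h)\|\le C\int\la g^{-1}k\ra^{-M}\la k^{-1}h\ra^{-M}dk=:b(g^{-1}h)\;.
$$
For $M$ large, both $b(g)$ and $b(g^{-1})$ are integrable.

As $G$ is amenable, there are real functions $\varrho\in C_c(G)$ with $\|\varrho\|_2=1$ such that $\Lambda(g)=\la\varrho,L_g\varrho\ra$ tends to $1$ locally uniformly. Let $\varrho_k$ be the operator of multiplication by $g\mapsto\varrho(g^{-1}k)$, so that $\int\varrho_k^2\,dk=1$. The kernel of $T-\int\varrho_kT\varrho_k\,dk$ is $(1-\Lambda(g^{-1}h))\,t_\theta(g,h)$. By the Schur test, given $\varepsilon>0$, we can choose $\varrho$ so that this operator has norm at most $\varepsilon$ for all $\theta\in I$. With $D=(\supp\varrho)^{-1}$, we deduce that
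$$
\|T\|-\varepsilon\le\sup_k\|1_{kD}T1_{kD}\|\le\|T\|\;.
$$
By equivariance, $t_\theta(kg,kh)$ equals $\alpha_k(t_\theta(g,h))$ up to a factor $\epsilon(g)\overline{\epsilon(h)}$ with $|\epsilon|=1$. So the supremum equals $\|1_DT1_D\|$, which is continuous in $\theta$. Thus $\|a\|_\theta$ is a uniform limit on $I$ of continuous functions.
\end{proof}

\begin{rmk}
If $A$ is commutative, then Theorem \ref{Frechet} and Proposition \ref{CV} give
$$
\big\|\tfrac i\theta(a\star_\theta b-b\star_\theta a)-\{a,b\}\big\|_\theta=O(\theta)\;,
$$
for the bracket defined by $r$ and the action. So we have a strict deformation quantization in the sense of \cite{Ri}. For example, this quantizes the whole of $C^\infty(\Gamma\backslash G)$ for every compact nilmanifold with an invariant symplectic form.
\end{rmk}

\section{Obstructions}

In this last section, $\omega$ is an arbitrary left-invariant symplectic form. We first complete the proof of the existence criterion. We then examine a four-dimensional example under weaker assumptions on the product.

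\subsection{The existence criterion}

\begin{prop}\label{necessary}
If $(G,\omega)$ admits a non-formal twist, then $[\g,\g]^\perp\subset\n$.
\end{prop}

\begin{proof}
Let $X\in[\g,\g]^\perp$, put $\mu=\omega(X,\cdot)$, and let $\lambda\in(\g/\n)^*$. Both forms are homomorphisms $G\to\R$, and $r(\lambda,\mu)=\lambda(X)$. We must show that this number vanishes.

Fix $\theta$. For $\alpha$ in $V=\R\lambda+i\R\mu$, the character $e^\alpha$ belongs to $\CO(G)$. We have $e^\alpha\star_\theta e^\beta=\mathbf k(\alpha,\beta)\,e^{\alpha+\beta}$, where $\mathbf k(\alpha,\beta)=K_\theta(e^\alpha\otimes e^\beta)$ is smooth on $V\times V$. The axioms give $\mathbf k(\alpha,0)=\mathbf k(0,\alpha)=1$ and
$$
\mathbf k(\alpha,\beta+\gamma)\,\mathbf k(\beta,\gamma)=\mathbf k(\alpha,\beta)\,\mathbf k(\alpha+\beta,\gamma)\;.
$$
Taking $\gamma$ small, we see that the open set $\{\beta:\mathbf k(\alpha,\beta)\ne0\}$ is also closed. So $\mathbf k$ never vanishes, and $\mathbf k(\alpha,\beta)/\mathbf k(\beta,\alpha)$ is a bicharacter. Its value at $(s\lambda,it\mu)$ is $e^{stB_\theta}$. Differentiating at $s=t=0$, we find
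$$
B_\theta=iK_\theta(\lambda\otimes\mu-\mu\otimes\lambda)=\theta\,r(\lambda,\mu)+O(\theta^2)\;.
$$
Now
$$
(e^\lambda\star_\theta e^{it\mu}\star_\theta e^{-\lambda})(e)=\mathbf k(\lambda,-\lambda)\,e^{tB_\theta}\;.
$$
By \eqref{pairest}, the left-hand side is polynomially bounded in $t\in\R$. Hence $\mathrm{Re}\,B_\theta=0$ for all $\theta$, and $r(\lambda,\mu)=0$.
\end{proof}

Proposition \ref{necessary}, Proposition \ref{algebraic} and Theorem \ref{existence} together prove our main result.

\begin{thm}\label{criterion}
Let $G$ be almost algebraic, with a left-invariant symplectic form $\omega$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(G,\omega)$ admits a non-formal twist;
\item[(ii)] $[\g,\g]^\perp\subset\n$;
\item[(iii)] $\omega$ is of polynomial type.
\end{enumerate}
When these conditions hold, Theorems \ref{Frechet} and \ref{Cstar} apply.
\end{thm}

\begin{cor}
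Let $G$ be almost algebraic. Every exact symplectic form on $G$ admits a non-formal twist. If $G$ is unimodular, then a symplectic form on $G$ admits one if and only if $G$ is nilpotent.
\end{cor}

\begin{proof}
The first claim follows from Remark \ref{exact}. If $G$ is unimodular, the Pfaffian of the form $\eta([\cdot,\cdot])$ on $\g$ is an invariant polynomial in $\eta\in\A$. It is therefore a non-zero constant, and $\g_\C$ spans the tangent space at every point of $\A_\C$. So a semi-invariant has no complex zero and must be constant. Condition (iii) then means that $\g=\n$.
\end{proof}

\subsection{An obstruction at the level of $C^*$-algebras}

Let $G=\mathrm{Sol}\times\R$, that is, $\R^4$ with the law
$$
(x,y,a,t)(x',y',a',t')=(x+e^ax',\,y+e^{-a}y',\,a+a',\,t+t')\;.
$$
Its left-invariant vector fields are spanned by $e^a\partial_x$, $e^{-a}\partial_y$, $\partial_a$ and $\partial_t$. The form $dx\wedge dy+da\wedge dt$ is left-invariant and symplectic. For any left-invariant symplectic form, \eqref{cocycle} shows that $\omega(\partial_t,\cdot)$ is a non-zero multiple of $da$. Hence $\{e^{ia},e^{it}\}\ne0$.

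The space $\CB(G)$ consists of the smooth vectors for right translations on the $C^*$-algebra of bounded uniformly continuous functions. A deformation formula for actions on $C^*$-algebras would thus give left-invariant products on $\CB(G)$. Condition (a) below expresses that such a product is given by an integral formula, possibly an oscillatory one.

\begin{thm}\label{Sol}
Let $\star$ be a continuous, associative, left-invariant product on $\CB(G)$, with unit $1$. Assume that:
\begin{enumerate}
\item[(a)] if $f_k\to f$ and $h_k\to h$ pointwise, the sequences being bounded in $\CB(G)$, then $f_k\star h_k\to f\star h$ pointwise;
\item[(b)] there is a continuous $C^*$-norm $\|\cdot\|$ for $\star$, with complex conjugation as involution.
\end{enumerate}
Then $e^{ia}\star e^{it}=e^{it}\star e^{ia}$. In particular, no family of such products quantizes a left-invariant symplectic form on $G$.
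\end{thm}

\begin{proof}
By left-invariance, the product of two unitary characters is a multiple of their pointwise product. By (b), each of them is therefore a non-zero multiple of a unitary element. Put $v_k=e^{ikt}$ and $n_k=\|v_k\|^{-1}$. Then $U_k(f)=n_k^2\,v_k\star f\star v_{-k}$ is an isometric $*$-automorphism which commutes with left translations, and $U_k=U_1^k$ for $k\in\mathbb Z$.

We have $v_k\star v_k=\mathbf k_kv_{2k}$, where $|\mathbf k_k|=n_{2k}/n_k^2$ is polynomially bounded by continuity of the product. From now on, $k$ runs through the powers of $2$. By iteration, $n_k^2\le e^{C_0k}$ for some $C_0$. So for each $j$ there are $j'$ and $N$ with
\begin{equation}\label{Uk}
\|U_{\pm k}f\|_j\le C\,e^{C_0k}\,k^N\,\|f\|_{j'}\;,
\end{equation}
and $C_0$ does not depend on $j$.

By (a), $U_1(e^{isa})=e^{i\varkappa s}e^{isa}$ for some $\varkappa\in\R$. We must show that $\varkappa=0$. If not, replacing $t$ by $-t$, we may assume that $\varkappa>0$. By Fourier inversion and (a), $U_{\pm k}$ acts on test functions of $a$ by the substitution $a\mapsto a\pm\varkappa k$. Fix a real function $0\ne\psi\in C_c^\infty(\R)$. Put $R=\varkappa k$, $\lambda=e^{R/2}$ and
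$$
f=e^{i\lambda x}\psi(a+R)\,,\quad h=e^{i\lambda y}\psi(a-R)\,,\qquad F=U_{-k}f\,,\quad H=U_kh\;.
$$
We shall bound $\|F\star H\|$ from below and from above.

The function $f$ is a left translate of $f_\varepsilon=e^{i\varepsilon x}\psi(a)$, with $\varepsilon=e^{-R/2}$. So $f$ stays bounded in $\CB(G)$ as $k\to\infty$, and so does $h$. By left-invariance, $\bar f_\varepsilon\star f_\varepsilon$ only depends on $a$. It converges to $p:=\psi\star\psi$ uniformly in $a$. Indeed, along a convergent sequence of points $a_\varepsilon$ this follows from (a). If $|a_\varepsilon|\to\infty$, it also follows from (a), because the translates of $f_\varepsilon$ and $\psi$ by $a_\varepsilon$ tend pointwise to $0$. As all derivatives are bounded, the convergence holds in $\CB(G)$.

Translating back and applying the isometry $U_{-k}$, we get $\|\bar F\star F-p\|\to0$. In the same way, $\|H\star\bar H-p\|\to0$. In the $C^*$-completion, we therefore have
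$$
\|F\star H\|^2=\big\|(\bar F\star F)^{1/2}\star(H\star\bar H)\star(\bar F\star F)^{1/2}\big\|\longrightarrow\|p\|^2=\|\psi\|^4>0\;.
$$

On the other hand, left-invariance shows that $F\star H$ is the product of $e^{i\lambda(x+y)}$ and a function of $(a,t)$. The operator $\partial_x\partial_y$ is left-invariant, and it multiplies $F\star H$ by $-\lambda^2$. Choose $j$ with $\|\cdot\|\le C\|\cdot\|_j$. For every $M$, \eqref{Uk} gives
$$
\|F\star H\|\le C_M\,\lambda^{-2M}\|F\star H\|_{j+2M}\le C'_M\,e^{-M\varkappa k}\,e^{2C_0k}\,k^{N_M}\;.
$$
For $M>2C_0/\varkappa$, this tends to $0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} O. Baues and V. Cort\'es, \emph{Symplectic Lie groups}, Ast\'erisque {\bf 379} (2016).

\bibitem{Bi02} P. Bieliavsky, \emph{Strict quantization of solvable symmetric spaces}, J. Symplectic Geom. {\bf 1} (2002), 269--320.

\bibitem{Bi26} P. Bieliavsky, \emph{Symmetric spaces, non-formal star products and Drinfel'd twists}, arXiv:2601.10456.

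\bibitem{BBM} P. Bieliavsky, P. Bonneau and Y. Maeda, \emph{Universal deformation formulae, symplectic Lie groups and symmetric spaces}, arXiv:math/0308189.

\bibitem{BG} P. Bieliavsky and V. Gayral, \emph{Deformation quantization for actions of K\"ahlerian Lie groups}, Mem. Amer. Math. Soc. {\bf 236} (2015), no. 1115; corrected version arXiv:1109.3419.

\bibitem{BGNT1} P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, \emph{Quantization of subgroups of the affine group}, arXiv:1906.01889.

\bibitem{BGNT2} P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, \emph{Kohn--Nirenberg quantization of the affine group and related examples}, arXiv:2604.08274.

\bibitem{Dr} V. G. Drinfel'd, \emph{On constant quasiclassical solutions of the Yang--Baxter quantum equation}, Soviet Math. Dokl. {\bf 28} (1983), 667--671.

\bibitem{EHW} C. Esposito, M. Heins and S. Waldmann, \emph{Convergent twist deformations}, arXiv:2602.16593.

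\bibitem{Gr} A. Grossmann, \emph{Parity operator and quantization of $\delta$-functions}, Comm. Math. Phys. {\bf 48} (1976), 191--194.

\bibitem{Ho} R. Howe, \emph{On a connection between nilpotent groups and oscillatory integrals associated to singularities}, Pacific J. Math. {\bf 73} (1977), 329--363.

\bibitem{Pe} N. V. Pedersen, \emph{Matrix coefficients and a Weyl correspondence for nilpotent Lie groups}, Invent. Math. {\bf 118} (1994), 1--36.

\bibitem{Ri} M. A. Rieffel, \emph{Deformation quantization for actions of $\R^d$}, Mem. Amer. Math. Soc. {\bf 106} (1993), no. 506.

\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. {\bf 65} (1977), 1--155.

\bibitem{Un} A. Unterberger, \emph{The calculus of pseudo-differential operators of Fuchs type}, Comm. Partial Differential Equations {\bf 9} (1984), 1179--1236.

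\end{thebibliography}

\end{document}
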